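\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathbb N}

\title[Breaks and profile]{Breaks in ordered structures. A short proof of the
jump of the profile from polynomial to exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oudrar and Pouzet proved that a hereditary class of finite ordered structures
of finite signature either has interval decompositions of bounded size and an
eventually polynomial profile, or has a profile which is at least exponential.
We give a short proof whose only outside ingredient is Dickson's lemma. A
\emph{break} is a pair of consecutive elements which cannot be substituted for
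one another. A structure with few breaks is an inflation of a small one. In a
structure with many breaks, picking one element from each of $t$ suitable
breaks yields $2^t$ non-isomorphic restrictions. As complements, we obtain the
best possible lower bound for each arity and a short proof of the finite basis
theorem of the same authors.
\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

Let $\mathscr C$ be a class of finite relational structures. Its
\emph{profile} $\varphi_{\mathscr C}$ assigns to $n$ the number of isomorphism
types of $n$-element members of $\mathscr C$. When $\mathscr C$ is
\emph{hereditary}, that is closed under isomorphism and induced substructures,
many growth rates are excluded. A gap between polynomial growth and the
Fibonacci numbers was found for permutations by Kaiser and Klazar \cite{KK}
(see \cite{HuV} for a short proof). It was then established for ordered graphs
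by Balogh, Bollob\'as and Morris \cite{BBM}, for edge-coloured ordered graphs
by Klazar \cite{K}, and for ordered binary structures by Oudrar \cite{O}.
Han\v{c}l and Klazar \cite{HK} found the corresponding gap for ordered
$3$-uniform hypergraphs. Arbitrary arities were treated by Oudrar and Pouzet
\cite{OP}, whose theorem is the subject of this paper.

An \emph{ordered structure} $R:=(V,\leq,(\rho_j)_{j\in J})$ consists of a chain
$(V,\leq)$ and relations $\rho_j\subseteq V^{m_j}$. Its \emph{restricted
signature} is $\mu:=(m_j)_{j\in J}$. Throughout, $J$ is finite and $m\geq1$ is
an integer with $m_j\leq m$ for all $j$; we then say that $R$ has \emph{arity
at most $m$}. The finite restrictions of $R$, up to isomorphism, form its
\emph{age}, whose profile is denoted by $\varphi_R$. Given a partition
$\mathcal P$ of $V$, the \emph{shape} of a finite set $A\subseteq V$ is the
family $(|A\cap I|)_{I\in\mathcal P}$. A partition of $V$ into intervals is an
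\emph{interval decomposition} of $R$ if finite sets of the same shape always
induce isomorphic structures.

\begin{theorem}[{\cite[Theorem 1.1]{OP}}]\label{thm:main}
For a hereditary class $\mathscr C$ of finite ordered structures of finite
restricted signature $\mu$, one of the following holds.
\begin{enumerate}
\item For some $k$, each member of $\mathscr C$ has an interval decomposition
with at most $k+1$ blocks. For any such $k$, the class $\mathscr C$ is the
union of the ages of finitely many ordered structures which have interval
decompositions with at most $k+1$ blocks, and $\varphi_{\mathscr C}$ is
eventually a polynomial of degree at most $k$.
\item The profile of $\mathscr C$ is at least exponential.
\end{enumerate}
\end{theorem}

The proof in \cite{OP} reduces the problem to a minimal age, by means of
Higman's theorem and Pouzet's theorem on the bounds of hereditarily
well-quasi-ordered classes. It then combines the theory of monomorphic
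decompositions \cite{PT}, a reconstruction theorem of Ille and Ramsey's theorem
to extract a very regular infinite structure, in which the counting is done.
We use none of these results. We count inside a single finite member of
$\mathscr C$, on which no regularity is imposed.

Write $A\cong B$ when two finite subsets $A,B$ of $V$ induce isomorphic
structures. A \emph{break} of a finite ordered structure is a pair $\{x,y\}$ of
consecutive elements such that
\[
W\cup\{x\}\not\cong W\cup\{y\}
\]
for some $W\subseteq V\setminus\{x,y\}$. Such a set $W$ is a \emph{witness} of
the break. We will see that a finite structure has an interval decomposition
with at most $k+1$ blocks exactly when it has at most $k$ breaks. The proof of
Theorem \ref{thm:main} thus has two steps.

\begin{proposition}\label{prop:few}
Let $\mathscr C$ be as in Theorem \ref{thm:main}. If each member of
$\mathscr C$ has at most $k$ breaks, then the conclusions of {\rm(1)} hold for
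this $k$.
\end{proposition}

\begin{proposition}\label{prop:many}
If a finite ordered structure $R$ of arity at most $m$ has at least $(4m+1)n$
breaks, then $\varphi_R(n)\geq 2^{\lfloor n/m\rfloor}$.
\end{proposition}

These are proved in Sections \ref{sec:breaks} and \ref{sec:main}, which contain
the entire proof of Theorem \ref{thm:main}.

Several ingredients have antecedents. A break is a consecutive pair which is
inequivalent for the relation $\simeq_R$ of \cite{OP}. For ordered graphs, the
breaks delimit the homogeneous blocks of \cite{BBM}, where vertices
distinguishing consecutive pairs are also used. The proof of Proposition
\ref{prop:few} adapts an argument known for permutations \cite{KK,HuV,HoV}: one
inflates finitely many small structures and counts the points of an initial
segment of $\NN^e$, as Stanley did \cite{S}. The main simplification is
Proposition \ref{prop:many}. For its proof it is enough to keep the witnesses
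away from the breaks; how they meet or interleave with each other is
irrelevant.

The remaining sections show that breaks also give the two theorems through
which Oudrar and Pouzet reach Theorem \ref{thm:main}, although we do not need
them for that purpose. Let $w_m(n)$ be the number of sets of pairwise disjoint
$m$-element intervals in an $n$-element chain. Thus $w_m(n)=1$ for $n<m$, and
$w_m(n)=w_m(n-1)+w_m(n-m)$ for $n\geq m$.

\begin{theorem}\label{thm:sharp}
In case {\rm(2)} of Theorem \ref{thm:main}, if the arity is at most $m$, then
$\varphi_{\mathscr C}(n)\geq w_m(n)$ for every $n$. For each $m$ there is a
class for which equality holds for every $n$.
\end{theorem}

For $m=2$ this is the Fibonacci bound mentioned above. For ordered $3$-uniform
hypergraphs and $n\geq23$ it was obtained in \cite{HK}. Theorem 1.4 of
\cite{OP} gives a bound of this kind up to a constant factor, in terms of a
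parameter other than the arity; we recover it in Corollary \ref{cor:OP}.

Finally, let $\mathscr O_\mu$ be the class of ordered structures of restricted
signature $\mu$ which have no interval decomposition with finitely many blocks.

\begin{theorem}[{\cite[Theorem 1.3]{OP}}]\label{thm:basis}
The class $\mathscr O_\mu$ has finitely many members, none embeddable in
another, such that each structure in $\mathscr O_\mu$ contains a copy of one of
them.
\end{theorem}

\section{Interval decomposition and breaks}\label{sec:breaks}

In this section we describe a finite ordered structure by a small structure and
a vector of integers, and we deduce Proposition \ref{prop:few}.

\subsection{Witnesses and segments}\label{sub:witness}
The only possible isomorphism between two finite ordered structures is the
increasing bijection. We use this constantly.

Let $R$ be finite and let $W$ be a witness of a break $\{x,y\}$. The increasing
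bijection from $W\cup\{x\}$ to $W\cup\{y\}$ fixes $W$ pointwise. It fails to
preserve some $\rho_j$ on some tuple. This tuple must have $x$ as an entry, and
its entries other than $x$ form a witness. Hence \emph{every witness contains a
witness with at most $m-1$ elements}.

Cut the chain at every break. This gives a partition $\mathcal S(R)$ of $V$
into intervals, the \emph{segments} of $R$.

\begin{lemma}\label{lem:segments}
A partition of a finite ordered structure $R$ into intervals is an interval
decomposition if and only if no block contains a break. Hence $\mathcal S(R)$
is an interval decomposition, and every other one refines it.
\end{lemma}

\begin{proof}
If a block contains a break $\{x,y\}$ with witness $W$, then $W\cup\{x\}$ and
$W\cup\{y\}$ have the same shape and are not isomorphic. Suppose that no block
contains a break. The isomorphism type of a set $A$ is then unchanged when an
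element of $A$ is replaced by its predecessor, provided that this predecessor
lies in the same block and outside $A$. Such moves transform $A$ into the set
made of the first $|A\cap I|$ elements of each block $I$, and this set depends
only on the shape of $A$.
\end{proof}

\subsection{Reduced structures and inflations}
Call a finite ordered structure $T$ \emph{reduced} if each of its segments has
at most $m$ elements. Let $I_1<\dots<I_e$ be those with exactly $m$ elements,
and let $v\in(\NN\cup\{\infty\})^e$. Append $v_i$ new elements at the end of
$I_i$ (a copy of $\NN$ if $v_i=\infty$). We get a chain divided into blocks,
one for each segment of $T$.

Any set of at most $m$ elements of this chain can be sent into $T$ by an
increasing injection which keeps each element in its block. Put a tuple in
$\rho_j$ if such an injection, defined on its entries, sends it to a tuple of
$T$ which is in $\rho_j$. By Lemma \ref{lem:segments} applied to $T$, the
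choice of the injection does not matter. The resulting structure is the
\emph{inflation} $T[v]$. By construction, its blocks form an interval
decomposition, $T[0]=T$, and $T[u]$ is a restriction of $T[v]$ whenever
$u\leq v$ componentwise.

\begin{lemma}\label{lem:code}
Every finite ordered structure $R$ is isomorphic to $T[v]$ for a unique reduced
$T$, up to isomorphism, and a unique $v$. Moreover, $T$ and $R$ have the same
number of segments.
\end{lemma}

\begin{proof}
Keep the first $\min(m,|I|)$ elements of each segment $I$ of $R$, and let $T$
be the induced structure. The traces on $T$ of the segments of $R$ form an
interval decomposition of $T$. We claim that it is $\mathcal S(T)$. Otherwise,
two adjacent segments of $R$ have their traces in one segment of $T$. Let
$\{x,y\}$ be the break between them and $W$ a witness with $|W|\leq m-1$. As
$W\cup\{x\}$ and $W\cup\{y\}$ have at most $m$ elements, $T$ has subsets $X$
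and $Y$ with the same respective shapes for $\mathcal S(R)$. Then
$X\not\cong Y$. But $X$ and $Y$ have the same shape for $\mathcal S(T)$, a
contradiction.

So $T$ is reduced and has as many segments as $R$. Let $v$ list the numbers
$|I|-m$, for the segments $I$ of $R$ with $|I|\geq m$. By Lemma
\ref{lem:segments}, the relations of $R$ obey the rule defining $T[v]$, so $R$
is isomorphic to $T[v]$.

For uniqueness, note that the blocks of any finite inflation $T[v]$ are its
segments, since a strictly coarser interval decomposition would induce on $T$
one strictly coarser than $\mathcal S(T)$. Hence the construction above,
applied to $T[v]$, returns $T$ and $v$.
\end{proof}

The claim in this proof is an explicit analogue, for intervals, of
\cite[Lemma 2.15]{PT}.

\subsection{Proof of Proposition \ref{prop:few}}
We use Dickson's lemma \cite{D}: \emph{every subset of $\NN^e$ has finitely
many minimal elements for the componentwise order.}

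A reduced structure with at most $k+1$ segments has at most $m(k+1)$ elements,
so there are finitely many of them up to isomorphism. For each of them, say
$T$, set
\[
D_T:=\{v\in\NN^e: T[v]\in\mathscr C\}.
\]
By Lemma \ref{lem:code}, the structures $T[v]$ with $v\in D_T$ list the
isomorphism types in $\mathscr C$ without repetition.

Fix $T$. Since $\mathscr C$ is hereditary, $D_T$ is closed downward. Let
$N\geq1$ bound the coordinates of the minimal elements of
$\NN^e\setminus D_T$, and set $\bar v:=(\min(v_i,N))_{1\leq i\leq e}$. The
vectors $v$ and $\bar v$ lie above the same minimal elements, so $v\in D_T$ if
and only if $\bar v\in D_T$. Thus $D_T$ is the disjoint union of the finitely
many sets
\[
E_a:=\{v\in\NN^e:\bar v=a\},\qquad a\in D_T\cap\{0,\dots,N\}^e .
\]

Fix $a$. Let $p\leq k+1$ be the number of its coordinates equal to $N$, and let
$s$ be the size of $T[a]$. The members of $E_a$ are obtained by increasing
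these $p$ coordinates freely. For $n>s$, the number of $v\in E_a$ such that
$T[v]$ has $n$ elements is therefore $\binom{n-s+p-1}{p-1}$ if $p\geq1$, and
$0$ if $p=0$. Summing over $T$ and $a$, we find that $\varphi_{\mathscr C}$ is
eventually a polynomial of degree at most $k$.

Let $a^*$ be obtained from $a$ by changing these $p$ coordinates to $\infty$.
The age of $T[a^*]$ consists of the structures embeddable in some $T[v]$ with
$v\in E_a$. Hence $\mathscr C$ is the union of the ages of the finitely many
structures $T[a^*]$, and each of them has an interval decomposition with at
most $k+1$ blocks. \qed

\section{Proofs of Proposition \ref{prop:many} and Theorem \ref{thm:main}}
\label{sec:main}

Consider a family of breaks, each equipped with a witness of at most $m-1$
elements. Call it \emph{free} if the breaks are pairwise disjoint and none of
them meets any of the witnesses. The next lemma is the usual greedy argument
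for set mappings, as in \cite{dBE}.

\begin{lemma}\label{lem:free}
Any $(4m+1)n$ breaks so equipped include a free family of $n$ breaks.
\end{lemma}

\begin{proof}
Draw an arc from a break $b$ to every other break which meets $b$ or its
witness. An element lies in at most two breaks, so at most $2+2(m-1)=2m$ arcs
leave $b$. By averaging, every non-empty set of breaks has a member which is
joined, in either direction, to at most $4m$ other members. Select such a
break, remove it together with its neighbours, and repeat.
\end{proof}

\subsection{Proof of Proposition \ref{prop:many}}
Take a free family of breaks $\{x_i,y_i\}$ with witnesses $W_i$,
$1\leq i\leq n$, and let $t:=\lfloor n/m\rfloor$. The set
$W_1\cup\dots\cup W_t$ has at most $(m-1)t\leq n-t$ elements. By adding some of
$x_{t+1},\dots,x_n$, enlarge it to a set $U$ with exactly $n-t$ elements.
Consider the $2^t$ sets
\[
U\cup\{z_1,\dots,z_t\},\qquad z_i\in\{x_i,y_i\},
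\]
each of size $n$. The pairs $\{x_i,y_i\}$, $i\leq t$, are disjoint intervals
which avoid $U$. So the increasing bijection between the sets given by two
choices $z$ and $z'$ fixes $U$ pointwise and sends each $z_i$ to $z'_i$. If
$z_i\neq z'_i$, it is not an isomorphism, because it maps $W_i\cup\{z_i\}$ onto
$W_i\cup\{z'_i\}$. Hence the $2^t$ sets are pairwise non-isomorphic. \qed

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:segments}, a finite structure has an interval decomposition
with at most $k+1$ blocks if and only if it has at most $k$ breaks. If the
number of breaks is bounded on $\mathscr C$, Proposition \ref{prop:few} gives
(1). Otherwise, since $\mathscr C$ is hereditary, Proposition \ref{prop:many}
gives $\varphi_{\mathscr C}(n)\geq2^{\lfloor n/m\rfloor}$ for every $n$, and
(2) holds. \qed

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:basis}}

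\subsection{Left breaks and links}
Let $R$ be a finite ordered structure of arity at most $m$. A break $\{x,y\}$,
with $x<y$, is a \emph{left break} if it has a witness, possibly empty, lying
entirely below $x$.

\begin{lemma}\label{lem:left}
If $R$ has at least $(4m+1)n$ left breaks, then $\varphi_R(n)\geq w_m(n)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:free} gives a free family $x_1<y_1<\dots<x_n<y_n$ in which each
witness $W_i$ lies below $x_i$. Let $0\leq\ell\leq n$ and let $U\subseteq V$
avoid the first $\ell$ of these breaks. Let $\mathcal F(U,\ell)$ consist of the
sets obtained by adding to $U$ exactly $\ell$ new elements, none above
$y_\ell$, with $\mathcal F(U,0):=\{U\}$. We show by induction on $\ell$ that,
for every such $U$, these sets have at least $w_m(\ell)$ isomorphism types. The
lemma is the case $U=\emptyset$, $\ell=n$.

The family contains $U\cup\{x_1,\dots,x_\ell\}$, which settles the case
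$\ell<m$. Let $\ell\geq m$. Set $\ell':=\ell-1-|W_\ell\setminus U|$, so that
$\ell-m\leq\ell'<\ell$, and
\[
\mathcal G:=\mathcal F(U,\ell-1),\qquad
\mathcal H:=\mathcal F(U\cup W_\ell,\ell').
\]
If $A\in\mathcal G\cup\mathcal H$, then $A\setminus U$ consists of $\ell-1$
elements below $x_\ell$, so $A\cup\{x_\ell\}$ and $A\cup\{y_\ell\}$ belong to
$\mathcal F(U,\ell)$. Let $p$ be the number of elements of $U$ above $y_\ell$.
Deleting the $(p+1)$-th largest element turns both of these sets into $A$.

This deletion defines a map $\delta$ on the isomorphism types of members of
$\mathcal F(U,\ell)$. Every type occurring in $\mathcal G$ has a preimage under
$\delta$. Every type occurring in $\mathcal H$ has at least two, since a set
$A\in\mathcal H$ contains $W_\ell$ and so is a witness of $\{x_\ell,y_\ell\}$.
The size of the domain of a map is at least the number of its non-empty fibres
plus the number of its fibres with two or more elements. By induction, the
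domain of $\delta$ thus has at least
\[
w_m(\ell-1)+w_m(\ell')\geq w_m(\ell-1)+w_m(\ell-m)=w_m(\ell)
\]
elements.
\end{proof}

For $z\in V$, the \emph{link} $R^z$ is the ordered structure on the elements
below $z$ whose relations are obtained from the $\rho_j$ by substituting $z$
for a non-empty set of arguments, in all possible ways. These relations have at
most $m-1$ arguments. For sets $A,B$ below $z$,
\begin{equation}\label{eq:link}
A\cup\{z\}\cong B\cup\{z\}\text{ in }R
\iff A\cong B\text{ both in }R\text{ and in }R^z .
\end{equation}
In particular, $\varphi_R(n)\geq\varphi_{R^z}(n-1)$. Let $Z$ consist of the
last element of $V$ and the smaller element of each left break.

\begin{lemma}\label{lem:link}
A break of $R$ which is not a left break is a break of $R^z$ for some $z\in Z$.
\end{lemma}

\begin{proof}
Let $x<y$ form such a break. Every witness has an element above $y$. Among the
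witnesses of least size, choose one whose last element $z$ is as large as
possible, and write it $W\cup\{z\}$ with $z\notin W$. By minimality,
$W\cup\{x\}\cong W\cup\{y\}$ in $R$. By \eqref{eq:link} this fails in $R^z$, so
$\{x,y\}$ is a break of $R^z$.

Suppose that $z\notin Z$. Then $z$ has a successor $z'$, and $\{z,z'\}$ is not
a left break. Therefore $W\cup\{x,z\}\cong W\cup\{x,z'\}$ and
$W\cup\{y,z\}\cong W\cup\{y,z'\}$. So $W\cup\{z'\}$ is a witness of $\{x,y\}$,
contrary to the choice of $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Counting sets of disjoint intervals by their cardinality $t$ gives
\[
w_m(n)=\sum_{0\leq t\leq n/m}\binom{n-(m-1)t}{t}.
\]
Since $n-1-(m-2)t\geq n-(m-1)t$ for $t\geq1$, a termwise comparison shows that
$w_{m-1}(n-1)\geq w_m(n)$ for $m\geq2$ and $n\geq1$.

We find, by induction on $m$, an integer $\beta(m,n)$ such that
$\varphi_R(n)\geq w_m(n)$ for every finite $R$ of arity at most $m$ with at
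least $\beta(m,n)$ breaks. Take $\beta(m,0):=0$. Let $n\geq1$ and
$L:=(4m+1)n$. If $m=1$, every break has the empty witness, so $\beta(1,n):=L$
works by Lemma \ref{lem:left}. If $m\geq2$, take
\[
\beta(m,n):=L+L\,\beta(m-1,n-1).
\]
If $R$ has at least $L$ left breaks, Lemma \ref{lem:left} applies. Otherwise
$|Z|\leq L$, and by Lemma \ref{lem:link} some link $R^z$ has at least
$\beta(m-1,n-1)$ breaks. Then
\[
\varphi_R(n)\geq\varphi_{R^z}(n-1)\geq w_{m-1}(n-1)\geq w_m(n).
\]
In case (2) of Theorem \ref{thm:main} the number of breaks is unbounded on
$\mathscr C$, and the lower bound follows. A class attaining it is given in
Section \ref{sec:hyper}. \qed

\medskip
The hypothesis of the next statement is the one written
$R\in\mathscr O_{\mu,k}$ in \cite[Theorem 1.4]{OP}.

\begin{corollary}\label{cor:OP}
Let $k\geq0$ and let $R$ be an ordered structure with an infinite subset $X$
such that, for all distinct $x,y\in X$, some $A\subseteq V\setminus\{x,y\}$
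with $|A|\leq k$ satisfies $A\cup\{x\}\not\cong A\cup\{y\}$. Then
$\varphi_R(n)\geq w_{k+1}(n)\geq c^{\,n-k}$ for every $n$, where $c$ is the
largest real number with $c^{k+1}=c^k+1$.
\end{corollary}

\begin{proof}
Define $R'$ on the same chain, with one relation for each isomorphism type of
restriction of $R$ to at most $k+1$ elements. This relation consists of the
increasing enumerations of the sets of that type. Then $R'$ has arity at most
$k+1$. Sets which are isomorphic in $R$ are isomorphic in $R'$, and the
converse holds for sets with at most $k+1$ elements.

Take $N$ elements of $X$ and, for each pair of them, a set $A$ as in the
hypothesis. In a finite restriction of $R'$ containing all of these, the $N$
elements lie in distinct segments, by Lemma \ref{lem:segments}. So the number
of breaks is unbounded on the age of $R'$, and
$\varphi_R(n)\geq\varphi_{R'}(n)\geq w_{k+1}(n)$. The last inequality of the
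statement holds for $n\leq k$ because $c>1$, and then for all $n$ by the
recurrence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:basis}}
As in \cite{OP}, we use Ramsey's theorem \cite{R}: \emph{if the $r$-element
subsets of $\NN$ are coloured with finitely many colours, then all $r$-element
subsets of some infinite set have the same colour.}

Let $R\in\mathscr O_\mu$. Call a pair $x<y$ \emph{critical} if
$W\cup\{x\}\not\cong W\cup\{y\}$ for some finite $W$ disjoint from $[x,y]$. The
critical pairs are the breaks of the finite restrictions of $R$, so $W$ can be
taken with at most $m-1$ elements. If $\{x,y\}$ is critical and $x<z<y$, then
$\{x,z\}$ or $\{z,y\}$ is critical, with the same $W$. Hence the relation ``the
closed interval between $a$ and $b$ contains no critical pair'' is an
equivalence. Its classes are intervals containing no critical pair. By Lemma
\ref{lem:segments}, applied to the finite restrictions of $R$, they form an
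interval decomposition, so there are infinitely many of them.

Choose a monotone sequence $(a_i)_{i\in\NN}$ of pairwise inequivalent elements.
In the closed interval between $a_{2i}$ and $a_{2i+1}$, choose a critical pair
$x_i<y_i$, with a witness $W_i$ of at most $m-1$ elements. The intervals
$[x_i,y_i]$ are pairwise disjoint. List $W_i\cup\{x_i,y_i\}$ as an
$(m+1)$-tuple $u_i$, with repetitions if necessary.

Colour each set $\{i_0<\dots<i_m\}\subseteq\NN$ by recording which equalities,
order relations and relations $\rho_j$ hold among the positions of the
concatenation $u_{i_0}\cdots u_{i_m}$. The set of possible colours is finite
and depends only on $\mu$ and $m$. Let $H$ be an infinite set given by Ramsey's
theorem, and let $R_H$ be the restriction of $R$ to the entries of the $u_i$,
$i\in H$. Each instance of an equality or of a relation involves at most $m+1$
of these tuples, so the colour of $H$ determines $R_H$ up to isomorphism.

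In a partition of $R_H$ into finitely many intervals, some block contains a
pair $\{x_i,y_i\}$ with $i\in H$. Then $W_i\cup\{x_i\}$ and $W_i\cup\{y_i\}$
have the same shape and are not isomorphic. Hence $R_H\in\mathscr O_\mu$.

As $R$ varies, we obtain in this way finitely many members of
$\mathscr O_\mu$, up to isomorphism, and each $R$ contains one of them. As long
as one structure of this list contains a copy of another, discard the former.
The remaining list has the required properties. \qed

\section{The case of hypergraphs}\label{sec:hyper}

View an ordered $m$-uniform hypergraph as an ordered structure with a single
$m$-ary relation. Let $\mathscr H_m$ be the class of finite ordered $m$-uniform
hypergraphs whose edges are pairwise disjoint intervals; for $m=3$ this is the
extremal class of \cite{HK}. Deleting a vertex destroys the edge containing it,
if there is one, and the other edges remain disjoint intervals. So
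$\mathscr H_m$ is hereditary. Its profile is $w_m$ by definition, and $w_m$
grows exponentially. Thus $\mathscr H_m$ falls under case (2) of Theorem
\ref{thm:main} and attains the bound of Theorem \ref{thm:sharp} for every $n$.

\end{document}
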